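# Tight Bounds for Linear-Time $k$-Means Clustering of Axis-Parallel Affine Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $k$-means clustering of $n$ points of $\mathbb R^d$ with at most $\Delta$ unspecified entries each, that is, of axis-parallel affine subspaces of dimension at most $\Delta$. We give a randomized $(1+\epsilon)$-approximation algorithm with running time
$$2^{O(k\Delta\log (k/\epsilon)+(k/\epsilon)\log k)}\,nd .$$
The previous best exponent, due to Cho and Oh, is $O\big(\Delta^4k(k+\log\Delta)+\frac{\Delta k}{\epsilon}(k+\log\frac1\epsilon)\big)$. Under Gap-ETH and for $\epsilon$ below an absolute constant, our exponent is optimal up to a constant factor if $k$ is bounded or $\Delta\ge C\log k$, and up to a factor $O(\log k)$ in all cases. In particular, Gap-ETH excludes running time $2^{o(k/\epsilon)}\mathrm{poly}(n,d)$ for ordinary Euclidean $k$-means.

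## 1 Introduction

The $k$-means problem asks for $k$ centers that minimize the sum of squared distances from the input points to their nearest centers. In many data sets, some entries of the input points are unknown. Gao, Langberg and Schulman [12] proposed to identify such a point with the axis-parallel affine subspace of all its completions. Its distance to a center is then measured on the known entries only. These distances violate the triangle inequality, on which most clustering algorithms rely.

Suppose that each point misses at most $\Delta$ entries. Lee and Schulman [18] gave a linear-time approximation scheme for the $k$-center objective. For $k$-means, Eiben et al. [10] obtained a $(1+\epsilon)$-approximation in time $2^{O((\Delta^7k^3/\epsilon)\log(k\Delta/\epsilon))}n^2d$. Cho and Oh [6] improved this to
$$2^{O(\max\{\Delta^4k(\log\Delta+k),\ (\Delta k/\epsilon)(\log(1/\epsilon)+k)\})}\,nd.$$
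Using coresets, Braverman et al. [5] obtained time $\tilde O\big((k\Delta)^{O(\min\{k,\Delta\})}nd+2^{\mathrm{poly}(k\Delta/\epsilon)}d^{O(1)}\big)$. NP-hardness excludes a polynomial dependence on $k$ or on $\Delta$ [6, 18], but it does not determine the exponent. That is the question studied here.

**Related work.** For complete points ($\Delta=0$), Kumar, Sabharwal and Sen [17] gave a linear-time approximation scheme, and Ackermann, Blömer and Sohler [1] refined its analysis. The best bounds we are aware of have exponent $O(\frac k\epsilon\log\frac k\epsilon)$; see [3, 11].

Building on Cohen-Addad et al. [7], Karthik and Minzer [16] excluded the exponent $(k/\epsilon)^{1-\beta}$ for every $\beta>0$, under a hypothesis weaker than ETH. Their theorem assumes $1/\epsilon=o(k/\mathrm{polylog}\,k)$, and they announce the removal of this restriction. They ask whether the exponent $o(k/\epsilon)$ is possible. Clustering of arbitrary lines was studied by Marom and Feldman [20].

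**Our results.** Let
$$\mathcal E=k\Delta\log\frac k\epsilon+\frac k\epsilon\log k,\qquad \mathcal E_0=k\Delta\log\frac1\epsilon+\frac k\epsilon .$$
Theorem 7 gives a $(1+\epsilon)$-approximation in time $2^{O(\mathcal E)}nd$. For $\Delta=0$ this is $k^{O(k/\epsilon)}nd$. Corollary 8 gives the corresponding improvement of [5].

Theorem 9, proved in Appendix A, gives three lower bounds. Here $C$ is a constant and $\epsilon$ is below an absolute constant.

- Under Gap-ETH, the exponent must be $\Omega(\mathcal E_0)$ for all $k\ge2$ and $\Delta\ge0$. The case $\Delta=0$ answers the question of [16], under a stronger hypothesis than theirs.
- Under Gap-ETH, the exponent must be $\Omega(\mathcal E)$ whenever $\Delta\ge C\log k$.
- Under ETH, any finite approximation ratio requires the exponent $\Omega(k\Delta\log k)$ whenever $k\geq C$ and $\Delta\ge C\log k$.

Since $\mathcal E\le2\mathcal E_0\log k$, the exponent is determined unless $k$ is unbounded and $\Delta<C\log k$. In that range a factor $O(\log k)$ remains open. We do not treat subspaces that are not axis-parallel.

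## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and use binary logarithms. Throughout, $k\ge2$ and $0<\epsilon\le1/2$. The algorithm works in the real RAM model with random sampling.

**Points with missing entries.** Let $\mathbb H^d=(\mathbb R\cup\{\otimes\})^d$, where $\otimes$ marks a missing entry. The *domain* of $p\in\mathbb H^d$ is $\mathrm{dom}(p)=\{j:p_j\neq\otimes\}$. We call $p$ *$\Delta$-missing* if $|\mathrm{dom}(p)|\ge d-\Delta$. If $c$ is defined on all of $\mathrm{dom}(p)$, we put $\mathrm{dist}(p,c)^2=\sum_{j\in\mathrm{dom}(p)}(p_j-c_j)^2$.

**The clustering cost.** The input is a multiset $P$ of $n$ $\Delta$-missing points. Points with empty domain cost nothing and are discarded. The cost of centers $c_1,\dots,c_k\in\mathbb R^d$ is $\sum_{p\in P}\min_t\mathrm{dist}(p,c_t)^2$, and $\mathrm{opt}$ denotes its minimum.

For $Q\subseteq P$, let $Q^j$ consist of the points of $Q$ defined on $j$, and let $\mathrm{cost}_j(Q,x)=\sum_{p\in Q^j}(p_j-x)^2$. If $\mu$ is the mean of $p_j$ over $Q^j\ne\emptyset$, then
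$$\mathrm{cost}_j(Q,x)=\mathrm{cost}_j(Q,\mu)+|Q^j|(x-\mu)^2.\tag{1}$$
We fix an optimal clustering $(P_t^*)_{t\in[k]}$ with centers $(c_t^*)_{t\in[k]}$. Put $V_{t,j}=\mathrm{cost}_j(P^*_t,c^*_{t,j})$ and $V_t=\sum_jV_{t,j}$, so that $\sum_tV_t=\mathrm{opt}$.

## 3 Overview of the Algorithm

**Sketch of earlier algorithms.** The algorithms of [1, 17] use two kinds of phases. A sampling phase estimates a center by a sample mean, as in Inaba, Katoh and Imai [14]. A pruning phase removes points near the known centers, so that smaller clusters can be sampled. Eiben et al. [10] introduced partial centers, which are found on all but $\Delta$ coordinates and then completed. Cho and Oh [6] prune one of up to $2^k$ classes of points at a time. They first analyze an algorithm guided by a counting oracle and then remove the oracle by branching. We keep this outline.

**Comparison with Cho and Oh.** There are three changes.

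1. We prune all points by a single key and bound the total pruning error by one rank argument. The sampling threshold then depends on neither $2^k$ nor $\Delta$.
2. We find a missing center coordinate by interpolating between two sampled values, instead of averaging $\Theta(1/\epsilon)$ values. One sample may serve several coordinates, which avoids a factor $\log\Delta$ in the exponent.
3. The first estimate of a center uses sampling proportional to truncated costs, in the spirit of $D^2$-sampling [15]. Each sample then loses a factor $O(k)$ in success probability instead of $O(k/\epsilon)$.

## 4 For $k$-Means Clustering

We use the parameters
$$\alpha=1/\lceil12/\epsilon\rceil\le1/24,\qquad m=400/\alpha,\qquad\eta=\alpha/32,\qquad\Theta=\{0,\alpha^3,2\alpha^3,\dots,2\}.$$

### 4.1 Algorithm Using the Counting Oracle

The algorithm maintains a multiset $R$ of remaining points and partial centers $u_1,\dots,u_k$. Each center is *unseeded* or *seeded*. Each entry $u_{t,j}$ is *empty*, *tentative* or *final*, and final entries never change. Initially $R=P$, all centers are unseeded, and all entries are empty.

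Let $I_t$ be the set of final coordinates of $u_t$, and define
$$g(p)=\min\{\mathrm{dist}(p,u_t)^2: t\in[k],\ \mathrm{dom}(p)\subseteq I_t\},\qquad\min\emptyset=\infty.$$

**Pruning phase.** Remove from $R$ the $\lceil|R|/2\rceil$ points with the smallest $g$. Each removed point *pays* its current value $g(p)$.

**Sampling phase.** Choose $t\in[k]$ uniformly. Seed $u_t$ if it is unseeded, and refine it otherwise.

*Seeding* has four steps.

1. Choose $s$ uniformly from $\{|R|/2^i: i\in\mathbb Z,\ 0\le i\le\log(k/\alpha)\}$. Let $B$ consist of the $\min\{|R|,\lceil ks\rceil\}$ points of $R$ with the largest $g$, and let $\Lambda=\sum_{p\in R\setminus B}g(p)$.
2. Set $\omega(p)=1$ on $B$ and $\omega(p)=\min\{1,\alpha+ks\,g(p)/\Lambda\}$ on $R\setminus B$. If $\Lambda\in\{0,\infty\}$, use $\omega(p)=\alpha$ on $R\setminus B$.
3. Perform $m$ independent trials. A trial is *blank* with probability $1/2$. Otherwise it draws $p\in R$ with probability proportional to $\omega(p)$ and gives it weight $1/\omega(p)$.
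4. Let $W$ be the total weight drawn, and let $W_j$ be the weight of the draws defined on $j$. Whenever $W_j\ge5W/6$, set $u_{t,j}$ to the weighted mean of the $j$th entries of these draws and make it final. Declare $u_t$ seeded.

An entry that stays empty is missing from draws of total weight more than $W/6$. Hence at most $6\Delta$ entries stay empty.

*Refinement* draws one uniform point $p\in R$ and *touches* each $j\in\mathrm{dom}(p)\setminus I_t$ independently with probability $\eta$.

- A touched empty entry is set to $p_j$ and becomes tentative.
- A touched tentative entry with value $a$ is set to $a+\theta(p_j-a)$ and becomes final. Here $\theta\in\Theta$ is uniform and independent for each entry.

A sampling phase is *void* if all its trials are blank or it touches nothing. In that case the run is abandoned.

**The counting oracle.** A point $p\in R\cap P^*_t$ becomes *released* if, between two phases, $u_t$ is unseeded and $g(p)\le\mathrm{dist}(p,c^*_t)^2$. It then stays released. A point $p\in R\cap P_t^*$ is *settled* if it is released or $\mathrm{dom}(p)\subseteq I_t$. Otherwise it is *open*. Let $Q_t$ consist of the open points of $R\cap P^*_t$. This multiset only shrinks.

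The oracle reports the number of open points. The idealized algorithm prunes if this number is at most $\alpha|R|$, and samples otherwise. When $R=\emptyset$, it sets the empty entries to $0$ and returns the centers. The *value* of the run is the sum of all payments. Since final entries never change, the value is an upper bound on the cost of the returned centers.

### 4.2 Analysis of the Approximation Factor

When $u_{t,j}$ becomes final, define its *excess* as $\mathrm{cost}_j(Q_t,u_{t,j})-\mathrm{cost}_j(Q_t,c^*_{t,j})$. Here and in the following definitions, $Q_t$ is taken at the start of the phase.

- A seeding of $u_t$ is *good* if the excesses of the new final entries sum to at most $\alpha(V_t+\mathrm{opt}/k)$.
- A touch that makes $u_{t,j}$ final is *good* if the excess is at most $\alpha V_{t,j}$.
- A touch that makes $u_{t,j}$ tentative is *good* if
$$|Q_t^j|\,(u_{t,j}-c^*_{t,j})^2\le2V_{t,j}.\tag{2}$$

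Since $Q_t$ shrinks, (2) stays true while the entry is tentative. A refinement is good if all its touches are good. Void phases are not good. A run, complete or partial, is good if all its sampling phases are good.

Let $S$ consist of the points that have been settled so far, including those removed afterwards. For $p\in S\cap P_t^*$, put $h(p)=\mathrm{dist}(p,c_t^*)^2$ if $p$ is released, and $h(p)=\mathrm{dist}(p,u_t)^2$ otherwise. Once $p$ is settled, $h(p)$ is fixed and $g(p)\le h(p)$.

**Lemma 1.** *After a good partial run, $\sum_{p\in S}h(p)\le(1+3\alpha)\mathrm{opt}$.*

*Proof.* Fix $t$, and let $P'_t$ consist of the unreleased points of $P^*_t$. The points of $S\cap P_t'$ are defined only on final coordinates of $u_t$.

Let $j$ be such a coordinate, and consider $Q_t$ at the start of the phase that made it final. Every point of $S\cap P'_t$ defined on $j$ was then in $R$ and open, so it belonged to $Q_t$. Also $Q_t\subseteq P'_t$, because no point of $P^*_t$ is released once $u_t$ is seeded. Therefore
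$$\mathrm{cost}_j(S\cap P'_t,u_{t,j})\le\mathrm{cost}_j(Q_t,u_{t,j})\le\mathrm{cost}_j(P'_t,c^*_{t,j})+\text{excess of }u_{t,j}.$$
Summing over $j\in I_t$ and adding the released points gives
$$\sum_{p\in S\cap P_t^*}h(p)\le V_t+\alpha(V_t+\mathrm{opt}/k)+\alpha V_t.$$
The lemma follows by summing over $t$. ∎

As in [6], we use the word *stray* for the points on which pruning may lose. Here these are the points removed while open.

**Lemma 2.** *A good complete run has value at most $(1+\epsilon)\mathrm{opt}$.*

*Proof.* Let $h_1\ge h_2\ge\cdots$ be the values of $h$ on $S$ at the end of the run. The points of $S$ pay at most $\sum_ih_i$, and all other points are stray.

Consider a pruning phase that removes a stray point, and let $r=|R|$ at its start. The number of open points is between $1$ and $\alpha r$. Hence at least $r/2-1/2-\alpha r\ge r/2-3\alpha r/2\ge r/4$ settled points survive the phase. For each such survivor $p$, the value $h(p)\ge g(p)$ is at least every payment made in the phase. So the stray points of this phase pay at most
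$$\alpha r\,h_{\lceil r/4\rceil}\le8\alpha\int_{r/8}^{r/4}h_{\lceil x\rceil}\,dx .$$
Each pruning phase at least halves $r$, so the intervals $(r/8,r/4]$ are disjoint. All stray points together therefore pay at most $8\alpha\sum_ih_i$. By Lemma 1, the value is at most $(1+8\alpha)(1+3\alpha)\mathrm{opt}\le(1+12\alpha)\mathrm{opt}$. ∎

### 4.3 Analysis of the Success Probability

Consider a sampling phase that follows a good partial run. Fix $t$ maximizing $|Q_t|$, and write $Q=Q_t$. Then
$$\alpha|R|<\text{number of open points}\le k|Q|.\tag{3}$$

**Lemma 3.** *If $u_t$ is unseeded, the phase is a good seeding with probability at least $(10k)^{-2m}$.*

*Proof.* By (3), one of the possible values of $s$ satisfies $|Q|\le s<2|Q|$. Condition on the choice of this $t$ and this $s$.

The multiset $B$ has at least as many points as there are open points. Thus $\Lambda$ is at most the sum of $g$ over the settled points of $R$, which is at most $2\,\mathrm{opt}$ by Lemma 1.

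Each $p\in Q$ is unreleased, so $\mathrm{dist}(p,c^*_t)^2<g(p)$. If also $\omega(p)<1$, then $\Lambda>0$ and $\mathrm{dist}(p,c_t^*)^2/\omega(p)\le\Lambda/(ks)$. Consequently,
$$\sum_{p\in Q}\frac{\mathrm{dist}(p,c^*_t)^2}{\omega(p)}\le V_t+\frac{2\,\mathrm{opt}}k,\qquad\sum_{p\in R}\omega(p)\le\lceil ks\rceil+\alpha|R|+ks\le5k|Q|.\tag{4}$$

An *ideal trial* picks $p\in Q$ uniformly, keeps it with probability $\omega(p)$, and is blank otherwise. By (4), each outcome of an actual trial has at least $1/(10k)$ times its ideal probability. We show that $m$ ideal trials give a good seeding with probability at least $1/2$.

For ideal trials, $\mathbb EW=m$ and $\mathrm{Var}\,W\le m/\alpha$. By Chebyshev's inequality, $W\ge0.9m$ with probability at least $3/4$. In that event $W_j\ge3m/4$ for every new final coordinate $j$.

For each $j\in[d]$, let $A_j=\sum_{p\in Q^j}(p_j-c^*_{t,j})$. Let $\hat A_j$ be the weighted sum of $p_j-c^*_{t,j}$ over the draws defined on $j$. Then $e_j=\hat A_j-mA_j/|Q|$ has mean zero, and independence of the trials gives
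$$\sum_j\mathbb Ee_j^2\le\frac m{|Q|}\sum_{p\in Q}\frac{\mathrm{dist}(p,c^*_t)^2}{\omega(p)}.$$
For a new final coordinate $j$, put $x=u_{t,j}-c^*_{t,j}=\hat A_j/W_j$. If $W_j\ge3m/4$, its excess is
$$|Q^j|x^2-2A_jx\le\frac{|Q|}m\big((m-2W_j)x^2+2e_jx\big)\le\frac{|Q|}m\Big(-\frac m2x^2+2e_jx\Big)\le\frac{2|Q|}{m^2}e_j^2 .$$
By (4), the sum of the right-hand sides over all $j\in[d]$ has expectation at most $\frac\alpha{100}(V_t+\mathrm{opt}/k)$. By Markov's inequality, ideal trials give a good seeding with probability at least $3/4-1/100>1/2$.

The actual probability is thus at least $(10k)^{-m}\big/\big(2k(1+\log(k/\alpha))\big)\ge(10k)^{-2m}$. ∎

Now suppose that $u_t$ is seeded. For $j\notin I_t$, call $p\in Q^j$ *useful for $j$* if touching $j$ with $p$ is good for some $\theta\in\Theta$.

**Claim 4.** *For each $j\notin I_t$, at least $\eta|Q^j|$ points are useful for $j$.*

*Proof.* Assume $Q^j\neq\emptyset$. Let $X=p_j$ for a uniform $p\in Q^j$. Put $\mu=\mathbb EX$ and $\rho=\sqrt{V_{t,j}/|Q^j|}$. Then $\mathbb E(X-c^*_{t,j})^2\le\rho^2$, so $\mathrm{Var}\,X\le\rho^2$ and $|\mu-c^*_{t,j}|\le\rho$.

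If $u_{t,j}$ is empty, at least half of the points give (2), by Markov's inequality.

Suppose that $u_{t,j}=a$ is tentative. By (2), $\delta:=|\mu-a|\le3\rho$. By (1), every new value within $\sqrt\alpha\rho$ of $\mu$ is good. If $\delta\le\sqrt\alpha\rho$, then $\theta=0$ makes every point useful.

Otherwise assume by symmetry that $\mu>a$, and put $Y=X-a$. Then $\mathbb EY=\delta$ and $\mathbb EY^2\le\rho^2+\delta^2\le2\delta^2/\alpha$. With $M=8\delta/\alpha$, we have
$$\delta=\mathbb EY\le\frac\delta2+M\Pr[\delta/2<Y\le M]+\frac{\mathbb EY^2}M.$$
The last term is at most $\delta/4$, so $\Pr[\delta/2<Y\le M]\ge\alpha/32=\eta$.

For such a $Y$ we have $\delta/Y\in(0,2)$. The nearest $\theta\in\Theta$ satisfies
$$|a+\theta Y-\mu|\le\alpha^3M/2\le12\alpha^2\rho\le\sqrt\alpha\rho.\qquad∎$$

Put $K_0=32|\Theta|/\eta$ and $K=2k^2K_0/(\alpha\eta)=O(k^2/\epsilon^6)$. The next lemma says that each touch costs a factor $K$ in success probability, in an amortized sense.

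**Lemma 5.** *Suppose that $u_t$ is seeded, and let $\tau$ be the number of touches in the phase. Then $\mathbb E\big[K^\tau\cdot\mathbf 1[\text{the phase is a good refinement}]\big]\ge1$.*

*Proof.* For $p\in Q$, let $z(p)=|\mathrm{dom}(p)\setminus I_t|\ge1$, and let $v(p)$ be the number of coordinates for which $p$ is useful. Claim 4 gives $\sum_Qv(p)\ge\eta\sum_Qz(p)$. Hence $Q'=\{p\in Q:v(p)\ge\eta z(p)/2\}$ satisfies $\sum_{Q'}v(p)\ge\eta|Q|/2$.

Suppose that the phase chooses $t$ and draws $p\in Q'$, and write $v=v(p)\ge1$. It touches exactly the coordinates for which $p$ is useful, each with a suitable $\theta$, with probability at least
$$(\eta/|\Theta|)^v(1-\eta)^{z(p)}\ge(\eta/|\Theta|)^v4^{-\eta z(p)}\ge(\eta/|\Theta|)^v16^{-v}=(2/K_0)^v.$$
Since $(2K/K_0)^v\ge vK/K_0$, the expectation is at least $\frac1{k|R|}\cdot\frac K{K_0}\cdot\frac{\eta|Q|}2$. By (3), this is at least $1$. ∎

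**Lemma 6.** *The idealized algorithm completes a good run with probability at least $1/\Psi_0$, where $\Psi_0=\big((10k)^{2m}K^{12\Delta}\big)^k=2^{O(\mathcal E)}$.*

*Proof.* Give an unseeded center the potential $(10k)^{2m}K^{12\Delta}$. Give a seeded center with $x$ empty and $y$ tentative entries the potential $K^{2x+y}$. Let $\Psi\ge1$ be the product of the $k$ potentials, so that initially $\Psi=\Psi_0$. A seeding divides $\Psi$ by at least $(10k)^{2m}$, and a refinement divides it by $K^\tau$.

We claim that a good partial run extends to a good complete run with probability at least $1/\Psi$. Runs have bounded length, so we may use backward induction. The claim is clear if $R=\emptyset$, and a pruning phase leaves $\Psi$ unchanged. For a sampling phase with resulting potential $\Psi'$, Lemma 3 or Lemma 5 gives $\mathbb E[\mathbf 1[\text{good}]/\Psi']\ge1/\Psi$. ∎

### 4.4 Algorithm without Counting Oracle

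The oracle only selects the type of each phase, so we try both types.

> **Search**$(R,\mathcal U,\mathit{value})$
> 1. If $R=\emptyset$, fill the empty entries of the centers $\mathcal U$ with $0$ and return $(\mathcal U,\mathit{value})$.
> 2. Perform a sampling phase on a copy of the state. Unless it is void, recurse on the result.
> 3. Perform a pruning phase on the original state, add the payments to $\mathit{value}$, and recurse.
> 4. Return the answer with the smallest value.

**Theorem 7.** *Given $n$ $\Delta$-missing points in $\mathbb H^d$, a $(1+\epsilon)$-approximate $k$-means clustering can be computed with probability at least $1/2$ in time $2^{O(k\Delta\log(k/\epsilon)+(k/\epsilon)\log k)}nd$.*

*Proof.* Following the oracle's choices down the recursion tree gives a run of the idealized algorithm. By Lemmas 2 and 6, Search returns a value of at most $(1+\epsilon)\mathrm{opt}$ with probability at least $1/\Psi_0$. Every returned value bounds the cost of its centers. We run Search $\lceil\Psi_0\rceil$ times and keep the answer of smallest value. This succeeds with probability at least $1-1/e$.

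A path in the recursion tree contains at most $L=k(12\Delta+1)$ sampling phases. With linear-time selection, a call with $|R|=r\ge1$ takes time at most $\kappa r$, where $\kappa=O((k+m)d)$. This includes a possible child call with $R=\emptyset$ and excludes the other recursive calls.

Let $T(r,l)$ be the total time when at most $l$ further sampling phases are possible. With $T(0,l)=T(r,-1)=0$, we have
$$T(r,l)\le T(r,l-1)+T(\lfloor r/2\rfloor,l)+\kappa r.$$
Induction gives $T(r,l)\le(2^{l+2}-2)\kappa r$. The total time is $O(\Psi_02^L(k+m)nd)=2^{O(\mathcal E)}nd$. ∎

**Corollary 8.** *For $\Delta\ge1$, a $(1+\epsilon)$-approximation can be computed with constant probability in time $\tilde O\big((k\Delta)^{O(\min\{k,\Delta\})}nd\big)+2^{O(\mathcal E)}d^{O(1)}$.*

*Proof.* By [5, Theorem 1.1], with constant probability we can compute a weighted subset of $P$ that preserves the cost of every $k$ centers within a factor $1\pm\epsilon$. Its size is $M=(k\Delta)^{O(\min\{k,\Delta\})}(\epsilon^{-1}d\log n)^{O(1)}$, and the time is $\tilde O((k\Delta)^{O(\min\{k,\Delta\})}nd+M)$.

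Placing all centers at $(x,\dots,x)$ with $x\to\infty$ shows that the total weight is at most $2nd$. Rounding the weights up to multiples of $\alpha$ adds at most $\alpha$ times the cost on $P$. After scaling, we have a multiset of $n'=O(nd/\epsilon)$ points, at most $M$ of them distinct.

Apply Theorem 7 to this multiset, storing multiplicities. Each call takes $\mathrm{poly}(M,d,k,1/\epsilon)$ time. At most $\binom{i+l}l\le(8/7)^i8^l$ calls are reached by $i$ pruning and $l$ sampling phases. Since $i\le1+\log n'$, each execution of Search makes $O(8^Ln'^{1/5})$ calls. The total time for this step is $2^{O(\mathcal E)}d^{O(1)}\sqrt n\le2^{O(\mathcal E)}d^{O(1)}+n$. Finally, rescale $\epsilon$ by a constant. ∎

## A Hardness Results

Local notation in this appendix is independent of Section 4. We use ETH [13] and Gap-ETH [9, 19] for randomized algorithms. ETH says that 3-SAT with $N$ variables requires time $2^{\Omega(N)}$. Gap-ETH says the same about distinguishing satisfiable formulas with $O(N)$ clauses from those in which every assignment violates some fixed positive fraction of the clauses.

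The lower bounds hold along any regularly growing family of parameters. A *schedule* is a sequence of integer triples $(k_i,\Delta_i,1/\epsilon_i)$, computable in time $\mathrm{poly}(i)$, with two properties:

- $k_i+\Delta_i+1/\epsilon_i\ge i$;
- each of $k_i$, $\Delta_i+1$ and $1/\epsilon_i$ at most doubles from one term to the next.

For example, one may fix any two parameters and let the third grow.

**Theorem 9.** *Under the hypothesis named in each part, there are constants $\delta,\epsilon_0,C>0$ such that the following holds for inputs restricted to any one schedule with $k\ge2$ and $\epsilon\le\epsilon_0$.*

*(a) (Gap-ETH.) No $(1+\epsilon)$-approximation runs in time $2^{\delta\mathcal E_0}\mathrm{poly}(n,d)$.*

*(b) (Gap-ETH.) If $\Delta\ge C\log k$, no $(1+\epsilon)$-approximation runs in time $2^{\delta\mathcal E}\mathrm{poly}(n,d)$.*

*(c) (ETH.) If $k\ge C$, $\Delta\ge C\log k$ and $\epsilon$ is constant along the schedule, no algorithm with a finite approximation ratio runs in time $k^{\delta k\Delta}\mathrm{poly}(n,d)$.*

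We start from standard consequences of linear-size reductions.

**Fact 10** ([4, 21]; for ETH, see [8, 13]). *Under Gap-ETH there are constants $D\ge4$ and $\zeta,\delta_0>0$ with the following property. For $N$-vertex graphs $G$ of maximum degree at most $D$, no $O(2^{\delta_0N})$-time algorithm distinguishes 3-colorable graphs from* far *graphs, in which every 3-coloring has at least $\zeta N$ monochromatic edges. Under ETH, such a time bound holds for deciding 3-colorability.*

*Moreover, $G$ can be transformed in polynomial time into a bounded-degree graph with $O(N)$ vertices and a number $\gamma$. The maximum cut of this graph is at least $\gamma$ if $G$ is 3-colorable, and at most $\gamma-\Omega(N)$ if $G$ is far.*

Fix such a graph $G$ with at least one edge. Let $b=D^2+1$. Greedily assign *types* $\chi(u)\in[b]$ so that vertices at distance one or two have different types.

Below, $c$ and $\epsilon_1$ are sufficiently small constants and $C_0$ is a sufficiently large constant. They depend only on the constants of Fact 10. We assume $\epsilon\le\epsilon_1$ and $N\ge b\log k$.

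A *reduction with success probability $\psi$* constructs, in time $\mathrm{poly}(N,k,\Delta,1/\epsilon)$, a multiset of $\Delta$-missing points and a threshold $\theta$ such that:

- if $G$ is 3-colorable, then $(1+\epsilon)\mathrm{opt}\le\theta$ with probability at least $\psi$;
- if $G$ is far, then $\mathrm{opt}>\theta$ always.

We give one reduction for each of the terms $k\Delta\log\frac1\epsilon$, $k\Delta\log k$, $\frac k\epsilon\log k$ and $\frac k\epsilon$. Each uses one point per center, called its *pin*, to hold that center in place. Coordinates are divided into *tag* coordinates and *data* coordinates.

### A.1 The Term $k\Delta\log(1/\epsilon)$

**Lemma 11.** *If $\Delta\ge2$ and $N\le ck\Delta\log(1/\epsilon)$, there is a reduction with success probability $1$.*

*Proof.* A *labeling* gives each vertex a color and each edge a proper coloring of its two ends. A *test* is an incident edge–vertex pair, and it passes if the two labels agree. If $G$ is 3-colorable, some labeling passes all tests. If $G$ is far, every labeling fails at least $\zeta N$ tests.

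Let $\ell=\lfloor\log(1/\epsilon)/30\rfloor$, $q=6^\ell$ and $A=\{2,4,\dots,2q\}$. Pack the edges into *left registers* and the vertices into *right registers*, $\ell$ to a register except for the last on each side. For each register, fix a surjection from $A$ onto its labelings. Each test is now a predicate on the values of one left and one right register.

*Pins.* Number the centers $0,\dots,k-1$. Use $k$ tag coordinates, indexed by the centers, and $\Delta$ data coordinates. Split the data coordinates evenly into $J_L$ and $J_R$. If $k\ge3$, split $\{1,\dots,k-1\}$ evenly into $T_L$ and $T_R$. If $k=2$, let $T_L=T_R=\{1\}$.

Both $T_L\times J_L$ and $T_R\times J_R$ have at least $k\Delta/12$ cells. So we can give every register its own cell $(t,j)$ on its side. Pin $t$ has the unit vector $\mathbf e_t$ as its tag part, $\otimes$ in its cells that hold registers, and $0$ in its other data coordinates. Call the centers *pinned* if each agrees with its pin. Pinned centers are described by one real number $z_X$ per register $X$.

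*Probes.* Let $X$ and $Y$ occupy cells $(t,j)$ and $(t',j')$ on opposite sides, and let $a,a'\in A$. The probe $p(X,a)$ has data entry $a$ at $j$. The probe $p(X,a,Y,a')$ also has $a'$ at $j'$. All other data entries are missing. The table lists the nonzero entries of the tag part $\tau$, and $x_+$ denotes $\max\{x,0\}$.

| Probe | Tag entries | Gain |
|---|---|---|
| $p(X,a)$ | $\tau_0=\frac{a^2}2,\ \tau_t=\frac12$ | $(1-(z_X-a)^2)_+$ |
| $p(X,a,Y,a')$, $k\ge3$ | $\tau_0=\frac{a^2+a'^2}2,\ \tau_t=\frac{1+a'^2}2,\ \tau_{t'}=\frac{1+a^2}2$ | $(1-\min\{(z_X-a)^2,(z_Y-a')^2\})_+$ |
| $p(X,a,Y,a')$, $k=2$ | $\tau_0=\frac{a^2+a'^2}2,\ \tau_1=\frac12$ | $(1-(z_X-a)^2-(z_Y-a')^2)_+$ |

We have $\|\tau-\mathbf e_i\|^2=1+\|\tau\|^2-2\tau_i$. For $k\ge3$, the cells $(t,j')$ and $(t',j)$ are pinned to $0$. Hence, for pinned centers, a probe costs $1+\|\tau\|^2$ minus the listed gain. Rounding every $z_X$ to a nearest element of $A$ decreases no gain, so we may assume $z_X\in A$.

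For each test on registers $X$ and $Y$, add the following probes.

- If $k=2$, add $p(X,a,Y,a')$ for every passing pair $(a,a')$. Their total gain is $1$ if the test passes, and $0$ otherwise.
- If $k\ge3$, add a group for every failing pair $(a,a')$. It consists of $p(X,a,Y,a')$, all $p(X,x)$ with $x\ne a$, and all $p(Y,y)$ with $y\ne a'$. Its total gain is $1$ if $(z_X,z_Y)=(a,a')$, and $2$ otherwise.

There are $n_0=O(Nq^3)$ probes. Their minimum cost over pinned centers is $Z$ plus the minimum number of failed tests, for an explicit number $Z$ with $1\le Z=O(Nq^7)$. Add $\lceil2n_0Z/\epsilon^2\rceil$ copies of each pin, and let $\theta=(1+\epsilon)Z$. If $G$ is 3-colorable, then $\mathrm{opt}\le Z$.

Conversely, suppose that some centers cost at most $\theta$. Every pin is then within distance $\epsilon/\sqrt{n_0}$ of a center, and different pins have different such centers. Move each center by at most this distance to make it pinned. By Minkowski's inequality, the probes now cost at most
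$$(\sqrt\theta+\epsilon)^2\le(1+\epsilon)^3Z\le Z+7\epsilon Z.$$
Since $q^7\le\epsilon^{-2/3}$, we have $7\epsilon Z=O(\epsilon^{1/3}N)<\zeta N$. So $G$ is not far. ∎

### A.2 The Term $k\Delta\log k$

We now encode the colors of $\Theta(\log k)$ vertices by the choice of one center. Grouping vertices in this way follows the approach of [8]. Put $\ell^*=\lfloor\log_3k/(4D+8)\rfloor$, and call the center indices *rows*.

Suppose that some rows are grouped into disjoint *blocks*. Each block has a type in $[b]$, and each of its rows has a *label* in $\mathbb Z_3^\ell$, where $\ell\le\log k$. Let $B[i\ne z]$ be the set of rows of $B$ whose label has $i$th entry different from $z$. A set of rows is *admissible* if it is a block, or has the form $B[i\ne z]\cup B'[i'\ne z']$ for blocks $B,B'$ of different types.

**Lemma 12.** *In polynomial time we can give the rows distinct integer vectors of length $O(\log k)$, their tags, such that every admissible set has a* selector*. This is a partial vector that agrees with exactly the tags of the rows in the set.*

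*Proof.* One coordinate holds the row number.

Treat the ungrouped rows as one more block. Give the blocks binary codewords such that, whenever $B''\notin\{B,B'\}$, some position has the same bit for $B$ and $B'$ and the other bit for $B''$. A random position handles each triple with probability at least $1/4$. By the method of conditional expectations, $O(\log k)$ positions suffice. Specifying the bits on which $B$ and $B'$ agree then selects $B\cup B'$. This includes the case $B=B'$.

Finally, add a coordinate for each $(x,i,z)\in[b]\times[\ell]\times\mathbb Z_3$. It equals $1$ on the rows of type $x$ whose label has $i$th entry $z$, and $0$ elsewhere. Requiring $0$ in two of these coordinates restricts $B\cup B'$ to $B[i\ne z]\cup B'[i'\ne z']$. ∎

**Lemma 13.** *If $k\ge C_0$, $\Delta\ge C_0\log k$ and $N\le ck\Delta\log k$, there is a reduction with $\theta=0$ and success probability $2^{-k\Delta}$. It gives $\mathrm{opt}>0$ whenever $G$ is not 3-colorable.*

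*Proof.* Let $\ell=\ell^*$, $r=3^\ell$, $s=2r^2$ and $w=\lfloor\Delta/(2b)\rfloor$. Each type $x$ gets its own set $J_x$ of $w$ data coordinates. Together with the tags there are at most $\Delta$ coordinates, so every point will be $\Delta$-missing.

*Blocks.* Give each vertex $u$ a uniform *name* $\nu(u)\in[s]$ and a uniform *shift* $\pi(u)\in\mathbb Z_3$, all independently. The *signature* of $u$ consists of $\chi(u)$ and the set of pairs $(\chi(v),\nu(v))$ over its neighbors $v$. There are $O(s^D)$ signatures.

Let $N_\sigma$ be the number of vertices with signature $\sigma$, and let $M_\sigma$ be the largest number of them sharing a name. Condition on the names of all vertices whose type differs from that of $\sigma$. This determines the $N_\sigma$ vertices and leaves their names independent and uniform. The variances of the $s$ name counts sum to at most $N_\sigma$. So the conditional expectation of $M_\sigma$ is at most $N_\sigma/s+\sqrt{N_\sigma}\le2N_\sigma/s+s$.

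Create $\lceil M_\sigma/(w\ell)\rceil$ blocks with signature $\sigma$ and the type of $\sigma$. Each has $2s$ rows, $4r$ for every label. The expected number of rows needed is at most
$$4N/(w\ell)+O(s^{D+2})=4N/(w\ell)+O(\sqrt k)\le k/2.$$
Thus $k$ rows suffice with probability at least $1/2$. If they do not, output $k+1$ distinct complete points.

A block of type $x$ has *slots* $(j,a,i)\in J_x\times[s]\times[\ell]$. Give each vertex $u$ its own slot $(j(u),\nu(u),i(u))$ in a block $B(u)$ of its signature.

*Points.* We use Lemma 12. Entries that are not mentioned are missing.

1. Each row has a pin carrying its tag. For each pair $(x,a)$ in the signature of its block, if it has a block, the pin has the value $a$ throughout $J_x$.
2. For each block $B$ of type $x$, each $j\in J_x$ and each $a\in[2s]$, there is a point with the selector of $B$ and the value $a$ at $j$.
3. For each edge $uv$ and each $z\in\mathbb Z_3$, there is a point with $\nu(u)$ at $j(u)$, with $\nu(v)$ at $j(v)$, and with the selector of
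$$B(u)[i(u)\ne z+\pi(u)]\ \cup\ B(v)[i(v)\ne z+\pi(v)].\tag{5}$$

The pins are well defined because the neighbors of a vertex have distinct types. A pin of type $x$ leaves $J_x$ unspecified.

*Soundness.* The cost is zero exactly when every point is *covered*, that is, agrees with some center. The pins force one center per row. The points of the second kind are then covered exactly when, for each block of type $x$ and each $j\in J_x$, the $j$th entries of its centers form a permutation of $[2s]$.

In that case a unique row of $B(u)$ has $\nu(u)$ at $j(u)$. Color $u$ by the $i(u)$th entry of the label of this row, minus $\pi(u)$. For an edge $uv$, all rows of $B(u)$ have $\nu(v)$ at $j(v)$, and symmetrically. So the point for $(uv,z)$ is covered exactly when $u$ or $v$ has a color other than $z$. Zero cost therefore gives a proper coloring.

*Completeness.* Fix a proper coloring $f$, and fix names for which $k$ rows suffice. For a block $B$, a coordinate $j$ of its type and $a\in[s]$, define a *target label*. Its $i$th entry is $f(u)+\pi(u)$ if $u$ occupies the slot $(j,a,i)$, and is independently uniform if the slot is vacant. The target labels are independent and uniform.

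For fixed $(B,j)$, the number of names with a given target has mean $2r$ and variance at most $2r$. It exceeds $4r$ with probability at most $1/(2r)$. So with probability at least $1/2$, we can place the names $1,\dots,s$ at coordinate $j$ of distinct rows that carry their target labels. The other rows receive $s+1,\dots,2s$.

There are at most $k\Delta/2$ pairs $(B,j)$, and they are independent. If all succeed, the coloring read off above is $f$, and the cost is zero. The overall probability is at least $2^{-1-k\Delta/2}\ge2^{-k\Delta}$. ∎

### A.3 The Terms $(k/\epsilon)\log k$ and $k/\epsilon$

A *list instance* consists of $n_0$ *probes*. Each probe $p$ has an integer vector $y_p$ and a nonempty list $A_p\subseteq[k]$. An *assignment* sends some of the probes to rows in their lists, and it is *full* if it sends all of them. Its *score* is $\sum_t\big\|\sum_{p\mapsto t}y_p\big\|^2$.

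The following construction represents edges by sums of two unit vectors, as in [2, 7, 16]. The papers [7, 16] also use extra coordinates to direct points to clusters.

Let $\ell\ge1$ satisfy $4b3^\ell\le k$, and put
$$m=\lceil2N/(k\ell)\rceil,\qquad\beta=3D\ell,\qquad T=\lceil6D/\zeta\rceil\beta .$$
Pack the vertices of each type into *registers* with $\ell$ positions. Vertex $u$ lies at position $i(u)$ of register $X(u)$. The number of registers is $\varrho\le N/\ell+b\le2N/\ell$.

Pack the registers of each type into blocks of that type, with capacity $m3^\ell$. Each block has one row for each label. This uses at most $\varrho/m+b3^\ell\le k$ rows. Let $B(u)$ be the block of $X(u)$, and choose independent uniform shifts $\pi(u)\in\mathbb Z_3$. There are two kinds of probes.

- Each register $X$ has $T$ *tokens*, with vector $\mathbf e_X$ and with its block as their list.
- Each edge $uv$ and each $z\in\mathbb Z_3$ give a *test*, with vector $\mathbf e_{X(u)}+\mathbf e_{X(v)}$ and list (5).

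Thus $n_0=O(N)$, all lists are admissible, and each register occurs in at most $\beta$ tests. Put $\Gamma=\varrho T^2+6T|E(G)|$.

**Lemma 14.** *If $G$ is far, every assignment has score at most $\Gamma-\zeta TN$. If $G$ is 3-colorable, some full assignment has score at least $\Gamma$. With probability at least $1/2$ it can be chosen so that, for all $W>0$,*
$$\sum_t\frac{\|\sum_{p\mapsto t}y_p\|^2}{W+n_t}\ge\frac\Gamma W-\frac{24T^3m\varrho}{W^2},\tag{6}$$
*where $n_t$ is the number of probes sent to $t$.*

*Proof.* Fix an assignment and a register $X$. Let $a_t$ and $a'_t$ count the tokens and the tests involving $X$ that are sent to row $t$. Let $t(X)$ maximize $a'_t$ within the block of $X$. Coordinate $X$ contributes
$$\sum_t(a_t+a_t')^2\le T^2+2Ta'_{t(X)}+\beta^2$$
to the score.

Color $u$ by the $i(u)$th entry of the label of $t(X(u))$, minus $\pi(u)$. The two registers of a test lie in different blocks, so the test is counted in at most one of the numbers $a'_{t(X)}$. The test $(uv,z)$ is not counted at all if $u$ and $v$ both have color $z$. For far $G$, the score is thus at most $\Gamma+\varrho\beta^2-2\zeta TN$. Since $\varrho\beta^2\le6DN\beta\le\zeta TN$, the first statement follows.

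Now let $f$ be a proper coloring. Let $t(X)$ be the row in the block of $X$ whose label has $f(u)+\pi(u)$ at position $i(u)$ for all $u\in X$, with vacant positions filled at random. Send the tokens of $X$ to $t(X)$. Send the test $(uv,z)$ to $t(X(u))$ if $f(u)\ne z$, and to $t(X(v))$ otherwise.

If $x_X$ tests involving $X$ go to $t(X)$, coordinate $X$ of that row contributes at least $\Gamma_X=T^2+2Tx_X$. We have $\Gamma_X\le3T^2$ and $\sum_X\Gamma_X=\Gamma$, so the score is at least $\Gamma$.

Let $m_X$ count the registers $Y$ with $t(Y)=t(X)$. Then $n_{t(X)}\le2Tm_X$. The rows $t(X)$ are independent and uniform in their blocks, so $\mathbb Em_X\le m+1\le2m$. With probability at least $1/2$ we therefore have $\sum_Xm_X\le4m\varrho$. The left side of (6) is at least $\sum_X\Gamma_X(1/W-n_{t(X)}/W^2)$, which gives (6). ∎

Both remaining reductions use the identity that a cluster $\mathcal C$ of complete points costs
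$$\sum_{x\in\mathcal C}\|x\|^2-\mathrm{gain}(\mathcal C),\qquad\mathrm{gain}(\mathcal C)=\Big\|\sum_{x\in\mathcal C}x\Big\|^2\Big/|\mathcal C|.\tag{7}$$
An empty cluster has gain $0$.

**Lemma 15.** *If $k\ge C_0$, $\Delta\ge C_0\log k$ and $N\le c(k/\epsilon)\log k$, there is a reduction with success probability $1/2$.*

*Proof.* Take the list instance with $\ell=\ell^*$. Let $Z=\sum_p\|y_p\|^2=O(N)$ and $W=\lceil48T^2m\varrho/(\zeta N)\rceil=O(Tm)$. Multiply the tags and selectors of Lemma 12 by $2Z$.

A probe $p$ becomes a point with the selector of $A_p$ as its tag part and $y_p$ as its data part. Each row gets $W$ copies of a pin consisting of its tag and the data part $0$. Only tag entries are missing, so all points are $\Delta$-missing.

Any full assignment gives a clustering of cost at most $Z$. A cluster containing two points that disagree in a tag coordinate costs more than $Z$. So in an optimal clustering, each cluster consists of the copies of one pin and of probes whose lists contain its row. By (7), $\mathrm{opt}$ equals $Z$ minus the maximum of the left side of (6) over full assignments.

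Apply Lemma 14. For far $G$ we have $\mathrm{opt}\ge Z-\Gamma/W+\zeta TN/W$. For 3-colorable $G$, with probability at least $1/2$ we have
$$\mathrm{opt}\le U:=Z-\Gamma/W+\zeta TN/(2W).$$
The gap is $\Omega(N/m)$. It exceeds $\epsilon Z$, because $\epsilon m=O(c+\epsilon_1)$. Since $\mathrm{opt}\le Z$, we can take $\theta=U+\epsilon Z$. ∎

Without missing entries, selectors are unavailable. We replace them by very short Euclidean tags.

**Lemma 16.** *If $N\le ck/\epsilon$, there is a reduction with success probability $1$ that uses no missing entries.*

*Proof.* If $k\ge12b$, take the list instance above with $\ell=1$.

If $k<12b$, orient the edges of the Max-Cut graph of Fact 10 arbitrarily. Make each vertex a probe, with its signed incidence vector and the list $\{1,2\}$, and put $\Gamma=2\gamma$. The score of an assignment is then the sum of the sizes of the cuts defined by its two classes.

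In both cases there are a constant $\zeta'\in(0,1]$, a constant integer $\Lambda\ge1$ and an integer $M=O(N/k+1)$ with these properties.

- Lists have size at most $4$, and every row lies in at most $M$ lists.
- For every probe $p$, we have $\sum_{p'}|\langle y_p,y_{p'}\rangle|\le\Lambda$.
- If $G$ is 3-colorable, some full assignment has score at least $\Gamma$. If $G$ is far, all assignments have score at most $\Gamma-\zeta'n_0$.

Let $\xi=\zeta'/12$. Choose $\sigma$ to be the reciprocal of a positive integer with $\xi/4\le M\sigma^2\le\xi$, and let $W=4\Lambda/\sigma^2=O(M)$. The input consists of the points $x_p=(\sigma\mathbf 1_{A_p},y_p)$ and $W$ copies of each pin $(\sigma\mathbf e_t,0)$. For every $p$,
$$\sum_{p'}|\langle x_p,x_{p'}\rangle|\le\Lambda+4\xi\le2\Lambda.\tag{8}$$

Consider a cluster consisting of the copies of pin $t$ and some probes. Suppose that $n'$ of these probes have $t$ in their lists, that $n''$ do not, and that the sum of their points $x_p$ is $S$. Expanding (7) gives
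$$\mathrm{gain}=W\sigma^2+\frac{W\sigma^2(n'-n'')+\|S\|^2}{W+n'+n''}.\tag{9}$$
Let $Y$ be the sum of $y_p$ over the $n'$ probes of the first kind.

*Completeness.* For a full assignment we have $n''=0$, $n'\le M$ and $\|Y\|^2\le\Lambda n'$. The fraction in (9) is at least
$$\Big(\sigma^2n'+\frac{\|Y\|^2}W\Big)\Big(1-\frac MW\Big)\ge\sigma^2n'+\frac{\|Y\|^2-2\xi n'}W .$$
For 3-colorable $G$, the optimal total gain is therefore at least $kW\sigma^2+\sigma^2n_0+(\Gamma-2\xi n_0)/W$. Let $U$ be the resulting upper bound on $\mathrm{opt}$.

*Soundness.* Take an optimal clustering that keeps the copies of each pin together. First consider a cluster with exactly one pin. By (8), deleting its $n''$ probes of the second kind decreases $\|S\|^2$ by at most $4\Lambda n''=W\sigma^2n''$. The tag part of the remaining sum has squared norm at most $4\xi n'$. So the fraction in (9) is at most $\sigma^2n'+(\|Y\|^2+4\xi n')/W$.

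By (8), a cluster without pins has gain at most $2\Lambda$. Splitting a cluster cannot decrease the total gain, and the copies of any nonempty set of pins have gain $W\sigma^2$. So a cluster with several pins has gain at most $W\sigma^2+2\Lambda$.

There are $k$ pins and $k$ clusters. Hence clusters without pins are at least as numerous as clusters with several pins. Since $W\sigma^2=4\Lambda$, the clusters of these two kinds have average gain at most $W\sigma^2$.

The probes of the first kind in the one-pin clusters form an assignment. For far $G$, the total gain is thus at most
$$kW\sigma^2+\sigma^2n_0+(\Gamma-\zeta'n_0+4\xi n_0)/W.$$
This gives $\mathrm{opt}\ge U+\zeta'n_0/(2W)=U+\Omega(n_0/M)$.

Finally, any full assignment shows that $\mathrm{opt}\le\sum_p\|x_p\|^2\le2\Lambda n_0$. Since $\epsilon M=O(c+\epsilon_1)$, we can take $\theta=U+2\epsilon\Lambda n_0$. ∎

### A.4 Proof of Theorem 9

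Suppose that an algorithm excluded by the theorem exists. We apply a reduction, run the algorithm, and accept $G$ if the returned centers cost at most $\theta$. A far graph is never accepted. With $O(1/\psi)$ repetitions, a 3-colorable graph is accepted with probability at least $2/3$.

It remains to choose a term of the schedule for each large $N$. In each part, the exponent in question grows by at most a constant factor from one term to the next. So at the first term where it reaches a given constant multiple of $N$, it is $O(N)$, with a constant independent of the schedule. The parameters used are then $O(N)$, the reductions take polynomial time, and $N\ge b\log k$.

(a) Take the first term with $\mathcal E_0\ge2N/c$. If $k/\epsilon\ge N/c$, use Lemma 16. Otherwise $k\Delta\log(1/\epsilon)\ge N/c>k/\epsilon$. This forces $\Delta\ge2$, and we use Lemma 11.

(b) Take the first term with $\mathcal E\ge C_1N$, for a large constant $C_1$. If $\mathcal E_0\ge2N/c$, use the reductions from (a).

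Otherwise, $\mathcal E\le2\mathcal E_0\log k$ implies $k\ge C_0$. Moreover, one of $k\Delta\log k$ and $(k/\epsilon)\log k$ is at least $N/c$, so Lemma 13 or Lemma 15 applies. In this case $k\Delta\le\mathcal E_0/\log(1/\epsilon_0)\le\delta_0N/2$, provided that $\epsilon_0$ is small enough.

(c) Take the first term with $k\Delta\log k\ge N/c$, and use Lemma 13. Since $\theta=0$, any finite approximation ratio suffices, and no graph that is not 3-colorable is accepted. For large $C$, we have $k\Delta=O(N/\log C)\le\delta_0N/2$.

In every case the total time is at most $2^{\delta_0N/2+O(\delta N)}\mathrm{poly}(N)$. For small enough $\delta$, this contradicts Fact 10. ∎
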